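\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PM}{\mathcal{M}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Gmot}{\mathscr{G}^{\mathrm{mot}}(k)}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cRbar}{\overline{\mathcal{R}}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\Dbc}{D^{\mathrm{b}}_{\mathrm{c}}}
\newcommand{\DAct}{\mathrm{DA}_{\mathrm{ct}}}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\MLS}{MLS}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
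\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bti}{Bti}

\begin{document}

\title{Integral Monodromy, Extensions, and Motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Jacobsen's theorem that an extension of two local systems
of geometric origin is again of geometric origin.
It rests on two observations.
Monodromy eigenvalues of such local systems are algebraic integers,
which turns subquotients into subobjects;
and cohomology relative to a point vanishes in degree zero,
which produces all the motivic extensions one needs.
Neither Hodge theory, nor weights, nor a criterion for Malcev completeness is used.
We also recover the two companion results:
the exact sequence for the motivic fundamental group,
and the motivic structure on Malcev completions of monodromy representations.
\end{abstract}

\tableofcontents

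\section{Introduction}
The purpose of this paper is to simplify the proof of the main theorem of~\cite{Jac}.
We start by recalling what it says.

Let $k\subseteq\C$ be a field and $X$ a smooth, geometrically connected $k$-variety.
Write $\Loc(X)$ for the category of local systems of finite-dimensional $\Q$-vector spaces on $X^\an$.
Among the perverse Nori motives on $X$ of Ivorra and Morel~\cite{IM},
those realizing to a shifted local system form the category $\MLS(X)$ of \emph{motivic local systems}.
We denote the Betti realization by $b\colon\MLS(X)\to\Loc(X)$.

\begin{defn}
The subquotients in $\Loc(X)$ of the objects $bM$, for $M\in\MLS(X)$,
are said to be \emph{of geometric origin}.
They form a full subcategory $\Loc_{\mathrm{geo}}(X)$.
\end{defn}

\begin{thm}[Jacobsen]\label{thm:main}
Let $0\to L'\to L\to L''\to 0$ be exact in $\Loc(X)$.
If $L'$ and $L''$ belong to $\Loc_{\mathrm{geo}}(X)$, then $L$ does too.
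\end{thm}

\begin{rmk}
In~\cite{Jac}, $X$ is smooth and connected with a rational point,
hence geometrically connected.
Our proof of Theorem~\ref{thm:main} does not need the rational point.
\end{rmk}

\subsection{The motivic fundamental group and Malcev completions}\label{sec:intro_groups}
The full statement in~\cite[\S7.2]{Jac} is phrased in terms of groups.
Suppose we are given $x\in X(k)$.
Put $\pi:=\pi_1(X^\an,x)$, so that $\Loc(X)\simeq\Rep\pi$,
and put $M_x:=(bM)_x$ for $M\in\MLS(X)$.
Let $G$ and $\pi_1^{\mathrm{mot}}(X,x)$ be the Tannaka duals of
$\MLS(X)$ and $\Loc_{\mathrm{geo}}(X)$ at $x$,
and let $\Gmot$ be Nori's motivic Galois group.
Pulling back along $X\to\Spec k$ and along $x$
gives a homomorphism $G\to\Gmot$ and a section of it.
Set
\[
K:=\ker\bigl(G\to\Gmot\bigr).
\]
Monodromy defines a homomorphism $\pi\to G(\Q)$.
It lands in $K(\Q)$, since pullbacks from $\Spec k$ have trivial monodromy.

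Given an affine $\Q$-group scheme $S$ and a homomorphism $\pi\to S(\Q)$,
consider the smallest Tannakian subcategory of $\Rep\pi$
that is stable under extension and contains the restrictions of all representations of $S$.
Its Tannaka dual is the \emph{Malcev completion} of the homomorphism.
It maps to $S$, and the homomorphism is \emph{Malcev complete} if this map is an isomorphism.

\begin{thm}[Jacobsen]\label{thm:groups}
Let $x\in X(k)$.
\begin{enumerate}
\item
We have $\pi_1^{\mathrm{mot}}(X,x)=K$, and $\pi\to K(\Q)$ is Malcev complete.
\item
For $M\in\MLS(X)$, the Malcev completion $\hat\pi^M$ of $\pi\to\GL(M_x)$
carries a canonical action of $\Gmot$ by group automorphisms.
That is, $\mathcal{O}(\hat\pi^M)$ is a Hopf algebra in ind-Nori motives.
\end{enumerate}
\end{thm}

\subsection{Background}
Theorem~\ref{thm:groups}.2 is a motivic form of a theorem of Hain~\cite{Hain}.
Jacobsen obtains both theorems from a general criterion for Malcev completeness~\cite[\S\S3--5]{Jac}.
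To prove the criterion, he builds regular representations as infinite iterated extensions
and passes to categories of modules over ind-algebras.
To apply it, he compares two kinds of derived direct image,
and combines weights on perverse motives, Tubach's Hodge realization~\cite{Tub},
and Deligne's semisimplicity theorem.
We know of no other proof.
Jacobsen and Terenzi~\cite{JT} treat varieties without rational points
and compare with Ayoub's notion of geometric origin,
but they take~\cite{Jac} as an input.

Our argument borrows from several sources.
The closest is D'Addezio and Esnault's proof of the Hodge analogue of Theorem~\ref{thm:main}
\cite[Thm.~4.4]{DE}.
They embed an arbitrary extension into a universal one, and we follow this plan.
They rely on Deligne's semisimplicity theorem
and on the vanishing of $\Ext^2$ for mixed Hodge structures.
In place of the vanishing we use a point of $X$.
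This idea appears, as a splitting of a triangle, in~\cite[\S3.2]{Jac};
here it becomes a single truncation of relative cohomology.

In place of semisimplicity we use integrality.
That rank one objects govern the passage from subquotients to subobjects
goes back to Bia\l ynicki-Birula, Hochschild and Mostow~\cite{BHM};
see also~\cite[Appendix~A]{DE}.
Andr\'e used the fact that integral monodromy has only quadratic rational characters,
together with the theorem of the fixed part,
to prove normality of monodromy groups in Hodge theory~\cite{And92,And17}.
Mostaed~\cite{Mos} carried this over to Arapura's families of Nori motives,
reproving an exact sequence that he attributes to Nori, Jossen and Ayoub.
Our Proposition~\ref{prop:kernel} is a variant of Andr\'e's argument.
What is new here is that integrality and relative cohomology together
suffice for all of Theorems~\ref{thm:main} and~\ref{thm:groups}.

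\subsection{A sketch of the proofs}
A rank one local system of geometric origin has monodromy in $\Z^\times=\{\pm1\}$
(Section~\ref{sec:sign}).
Taking exterior powers,
one deduces that every local system of geometric origin embeds into some $bN$.
This reduces Theorem~\ref{thm:main} to extensions of $\Q_X$ by $bN$
(Section~\ref{sec:criterion}).
All of these are pulled back from the realization of one motivic extension
\[
0\to N\to E\to H^1(X,Z;N)_X\to 0,
\]
where $Z$ is a closed point of $X$ (Section~\ref{sec:coh}).
Theorem~\ref{thm:groups} is deduced in Section~\ref{sec:groups},
with the help of Chevalley's theorem on stabilizers of lines.

\section{Preliminaries}\label{sec:prelim}
Representations are finite-dimensional and $\Q$-linear.
A Tannakian subcategory is a full subcategory containing the unit
and stable under direct sums, tensor products, duals and subquotients.
We keep $X$ as in the introduction,
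with dimension $d$ and structure map $p\colon X\to\Spec k$.

For a $k$-variety $Y$, let $\PM(Y)$ be the abelian category of perverse motives;
$\PM(k)$ is the category of Nori motives.
The Betti realization is a faithful exact functor from $\PM(Y)$ to perverse sheaves.
It extends to a triangulated functor $b\colon\Db(\PM(Y))\to\Dbc(Y^\an,\Q)$
with $b\circ H^j\simeq{}^pH^j\circ b$.
In particular, $H^j(C)=0$ if and only if ${}^pH^j(bC)=0$.
After a shift by $d$, we may and do therefore identify
\[
\MLS(X)=\bigl\{M\in\Db(\PM(X)) : bM\text{ is a local system placed in degree }0\bigr\}.
\]

We use the following three foundational facts about motives,
all of which also underlie~\cite{Jac}.
\begin{enumerate}
\item[(F1)] \emph{Generators.}
The category $\DAct(X)$ of constructible \'etale motives
is generated, under shifts, cones and direct summands,
by the Tate twists of the motives of smooth morphisms of varieties $f\colon W\to X$, with $W$ connected.
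The triangulated Betti realization $\Bti^*$ sends such a generator
to a shift of $Rf_!\Q$~\cite{Ayo}.
For every $P\in\PM(X)$, the perverse sheaf $bP$ is a quotient of ${}^pH^0(\Bti^*A)$
for some $A\in\DAct(X)$.
The last assertion is immediate from the definition~\cite[\S1, \S2.1]{IM}:
$\PM(X)$ is a Serre quotient of the category of finitely presented additive presheaves on $\DAct(X)$,
and the presheaf represented by $A$ realizes to ${}^pH^0(\Bti^*A)$.

\item[(F2)] \emph{Inverse and direct images} \cite[Thm.~5.1]{IM}.
A morphism $f$ of $k$-varieties induces adjoint triangulated functors $(f^*,f_*)$
on the categories $\Db(\PM(-))$.
The functor $b$ intertwines them, together with their unit and counit, with $(f^*,Rf_*)$.

\item[(F3)] \emph{Tensor products} \cite{Ter}.
The category $\MLS(X)$ is neutral Tannakian over $\Q$.
The realization $b\colon\MLS(X)\to\Loc(X)$ and the inverse image functors are exact tensor functors.
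\end{enumerate}
The references~\cite{IM,Ter} work with quasi-projective varieties;
the operations are extended to all varieties in~\cite{Tub}.

From topology we need two classical facts.
For a morphism $f$ of complex varieties,
the sheaves $R^jf_!\Z$ are algebraically constructible with finitely generated stalks,
almost all of them vanish,
and $R^jf_!\Q\simeq R^jf_!\Z\otimes\Q$ (see \cite[\S2.3, \S4.1]{Dim}).
For a dense Zariski open subset $U$ of the smooth irreducible variety $X_\C$,
the map $\pi_1(U^\an)\to\pi_1(X^\an)$ is surjective.

\section{The extension criterion}\label{sec:criterion}
This section is linear algebra.
Let $\Gamma$ be a group,
and let $\cR$ be a class of representations of $\Gamma$
that contains the trivial representation $\Q$
and is stable under isomorphisms, direct sums, tensor products and duals.
Let $\cRbar$ be the class of subquotients of members of $\cR$.
It is stable under the same operations, and under subquotients.

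\begin{prop}\label{prop:criterion}
Make the following two assumptions.
\begin{itemize}
\item \emph{Sign assumption:}
$\Gamma$ acts through $\{\pm1\}$ on every one-dimensional member of $\cRbar$.
\item \emph{Cohomological assumption:}
if $0\to N\to T\to\Q\to0$ is exact and $N\in\cR$, then $T\in\cRbar$.
\end{itemize}
Then
\emph{(a)} every member of $\cRbar$ embeds into a member of $\cR$, and
\emph{(b)} $\cRbar$ is stable under extension.
\end{prop}

\begin{proof}
(a)
Let $B\subseteq A\subseteq N$ be representations, with $N\in\cR$.
Put $r:=\dim B$ and $D:=\Lambda^rB$.
The sign assumption gives $D\otimes D\simeq\Q$.
If $\omega$ spans $D$, then $a\wedge\omega=0$ exactly when $a\in B$.
Hence $a\otimes\omega\mapsto a\wedge\omega$
defines an equivariant injection $(A/B)\otimes D\to\Lambda^{r+1}N$.
Exterior powers embed into tensor powers by antisymmetrization, so
\[
A/B\;\simeq\;(A/B)\otimes D\otimes D
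\;\hookrightarrow\;\Lambda^{r+1}N\otimes\Lambda^rN
\;\hookrightarrow\;N^{\otimes(2r+1)}\in\cR .
\]

(b)
Let $0\to L'\to L\xrightarrow{q}L''\to0$ be exact, with $L',L''\in\cRbar$.
We may assume $L''\neq0$.
The representation
\[
T:=\bigl\{(\varphi,t)\in\Hom_\Q(L'',L)\oplus\Q \;:\; q\circ\varphi=t\cdot\mathrm{id}\bigr\}
\]
sits in an exact sequence $0\to V\to T\to\Q\to0$,
where $V:=\Hom_\Q(L'',L')\in\cRbar$.
By~(a), there is an injection $V\to N$ with $N\in\cR$.
Pushing out along it embeds $T$ into an extension of $\Q$ by $N$.
Thus $T\in\cRbar$, by the cohomological assumption.

Now consider the equivariant map
$T\otimes L''\to L$, $(\varphi,t)\otimes l\mapsto\varphi(l)$.
Taking $t=0$ shows that its image contains $L'$, because $L''\neq0$.
Taking $t=1$ shows that its image surjects onto $L''$.
So $L$ is a quotient of $T\otimes L''\in\cRbar$.
\end{proof}

\section{Motivic local systems}\label{sec:motivic}
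We take $\Gamma$ to be the fundamental group of $X^\an$ at any point,
and $\cR$ to be the essential image of $b\colon\MLS(X)\to\Loc(X)$.
This class has the required stability properties by (F3),
and $\cRbar=\Loc_{\mathrm{geo}}(X)$.

\subsection{Checking the sign assumption}\label{sec:sign}
Call a local system \emph{integral} if the eigenvalues of the monodromy along every loop
are algebraic integers.
This property passes to subquotients, to extensions, and to restrictions to open subsets.

\begin{prop}\label{prop:sign}
Every local system of geometric origin is integral.
If it has rank one, its monodromy lies in $\{\pm1\}$.
\end{prop}

\begin{proof}
Consider the complexes $C\in\Dbc(X^\an,\Q)$
for which there is a dense Zariski open $U\subseteq X_\C$
such that every $\mathcal{H}^j(C)|_U$ is an integral local system.
They are stable under shifts and direct summands,
and also under cones, by the long exact sequence of cohomology sheaves.
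They include $Rf_!\Q$ for every $f\colon W\to X$.
Indeed, over a suitable $U$ all the $R^jf_!\Z$ are locally constant with finitely generated stalks,
so the monodromy of $R^jf_!\Q$ preserves a lattice.
By (F1), they therefore include $\Bti^*A$ for every $A\in\DAct(X)$.

Let $M\in\MLS(X)$.
By (F1) again, $(bM)[d]$ is a quotient of ${}^pH^0(C)$ for some $C=\Bti^*A$.
Choose $U$ for $C$ as above.
As $C|_U$ has locally constant cohomology sheaves,
we have ${}^pH^0(C)|_U=\mathcal{H}^{-d}(C)|_U[d]$.
So $bM|_U$ is a quotient of the integral local system $\mathcal{H}^{-d}(C)|_U$.
Since $\pi_1(U^\an)$ surjects onto $\pi_1(X^\an)$,
the local system $bM$ is integral, and so are its subquotients.

In rank one, a loop acts by some $\lambda\in\Q^\times$, and the inverse loop by $\lambda^{-1}$.
Both are algebraic integers, so $\lambda=\pm1$.
\end{proof}

\subsection{Checking the cohomological assumption}\label{sec:coh}

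\begin{prop}\label{prop:coh}
For every $N\in\MLS(X)$ there is an $E\in\MLS(X)$
such that every extension of $\Q_X$ by $bN$ embeds into $bE\oplus\Q_X$.
\end{prop}

\begin{proof}
Let $i\colon Z\to X$ be the inclusion of a closed point,
so that $Z^\an$ is a non-empty finite set.
Using the unit $N\to i_*i^*N$, choose a distinguished triangle
\[
C\to p_*N\to p_*i_*i^*N\to C[1]
\]
in $\Db(\PM(k))$.
By (F2), we have $H^j(bC)=0$ for $j<0$, and an exact sequence
\[
0\to H^0(bC)\to H^0(X^\an,bN)\xrightarrow{\mathrm{res}}\bigoplus_{z\in Z^\an}(bN)_z
\to H^1(bC)\xrightarrow{\theta}H^1(X^\an,bN)\to0 .
\]
A section of a local system on a connected space is determined by its value at one point,
so $\mathrm{res}$ is injective.
Hence $H^j(C)=0$ for all $j\leq0$.
Writing $H$ for the Nori motive $H^1(C)$, we obtain a morphism
\[
H\simeq(\tau^{\leq1}C)[1]\to C[1]\to p_*N[1],
\]
whose realization induces $\theta$ on cohomology in degree $0$.
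Let $e\colon p^*H\to N[1]$ be its adjoint,
and choose a distinguished triangle $N\to E\to p^*H\xrightarrow{e}N[1]$.
This triangle realizes to a short exact sequence of sheaves
\begin{equation}\label{eq:versal}
0\to bN\to bE\to(bH)_X\to0 ,
\end{equation}
where $(bH)_X$ is the constant sheaf with stalk $bH$.
So $bE$ is a local system, that is, $E\in\MLS(X)$.

View $h\in bH$ as a map $\Q_X\to(bH)_X$.
The pullback of~\eqref{eq:versal} along $h$ has class
\[
b(e)\circ h\in\Ext^1(\Q_X,bN)=H^1(X^\an,bN),
\]
and this class is $\theta(h)$, because $b$ respects the adjunction $(p^*,p_*)$.
As $\theta$ is surjective, every extension of $\Q_X$ by $bN$
is isomorphic to such a pullback $bE\times_{(bH)_X}\Q_X\subseteq bE\oplus\Q_X$.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}}
Propositions~\ref{prop:sign} and~\ref{prop:coh}
supply the two assumptions of Proposition~\ref{prop:criterion},
and part~(b) of the latter is the theorem.
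\qed

\section{Fundamental groups}\label{sec:groups}
We now fix $x\in X(k)$ and use the notation of Section~\ref{sec:intro_groups}.
We need the standard Tannakian dictionary~\cite[Prop.~2.20, Prop.~2.21]{DM}.
Tannakian subcategories of $\Rep S$ correspond to quotients of $S$.
A homomorphism $S'\to S$ is a closed immersion if and only if
every representation of $S'$ is a subquotient of one restricted from $S$.
A faithful representation of an affine algebraic group
generates all its representations as a Tannakian category.

\subsection{Malcev completeness}
Let $P\subseteq K$ be the Zariski closure of the image of $\pi$.
By density, $\Rep P$ is a Tannakian subcategory of $\Rep\pi$.
As $P$ is closed in $G$, its objects are the subquotients of the $M_x$.
In other words, $\Rep P=\Loc_{\mathrm{geo}}(X)$ and $P=\pi_1^{\mathrm{mot}}(X,x)$.

\begin{prop}\label{prop:kernel}
We have $P=K$.
\end{prop}

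\begin{proof}
We first show that $K$ acts trivially on $N_x^\pi$, for every $N\in\MLS(X)$.
The complex $p_*N$ has no cohomology in negative degrees, since its realization has none.
So there is a morphism $H^0(p_*N)\to p_*N$,
and by adjunction a morphism $p^*H^0(p_*N)\to N$ in $\MLS(X)$.
Its fibre at $x$ is the evaluation map $H^0(X^\an,bN)\to N_x$, with image $N_x^\pi$.
This map is $G$-equivariant and $K$ acts trivially on its source, which proves the claim.

A closed subgroup of $G$ is the limit of its images in the algebraic quotients of $G$.
Fix such a quotient $G_0$, and let $P_0\subseteq K_0$ be the images of $P$ and $K$ in it.
It suffices to show that $K_0\subseteq P_0$.
Chevalley's theorem~\cite[Thm.~5.1]{Bor} says that
a closed subgroup of an affine algebraic group over $\Q$
is the stabilizer of a line in a representation, both defined over $\Q$.
So there are an $M\in\Rep G_0\subseteq\MLS(X)$ and a line $\Q v\subseteq M_x$
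whose stabilizer in $G_0$ is $P_0$.
By Proposition~\ref{prop:sign}, $\pi$ acts on this line by signs,
and therefore fixes $v\otimes v\in(M\otimes M)_x$.
By the first paragraph, $K_0$ fixes $v\otimes v$ as well.
Thus every $g\in K_0(\overline{\Q})$ satisfies $gv=\pm v$, and so lies in $P_0(\overline{\Q})$.
Algebraic groups in characteristic zero are reduced, so $K_0\subseteq P_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}.1]
By Proposition~\ref{prop:kernel}, we have $\pi_1^{\mathrm{mot}}(X,x)=K$,
and restriction identifies $\Rep K$ with the Tannakian subcategory $\Loc_{\mathrm{geo}}(X)$ of $\Rep\pi$.
By Theorem~\ref{thm:main}, this subcategory is already stable under extension.
Hence the Malcev completion of $\pi\to K(\Q)$ is $K$.
\end{proof}

\subsection{Motivic Malcev completions}

\begin{proof}[Proof of Theorem~\ref{thm:groups}.2]
We exhibit $\hat\pi^M$ as a normal subgroup of a quotient of $G$.
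Let $J:=K\cap\ker(G\to\GL(M_x))$, a normal subgroup of $G$.
Let $\mathcal{C}\subseteq\Rep K$ be the full subcategory of those $V$
that admit a filtration $0=V_0\subseteq\dots\subseteq V_n=V$ by subrepresentations
with $J$ acting trivially on each $V_{j+1}/V_j$.

\emph{Step 1: $\mathcal{C}=\Rep\hat\pi^M$.}
The category $\Rep\hat\pi^M$ is the smallest Tannakian subcategory of $\Rep\pi$
that contains $M_x$ and is stable under extension.
Now $\mathcal{C}$ is a Tannakian subcategory containing $M_x$.
It is stable under extension in $\Rep K$, hence also in $\Rep\pi$, by part~1.
So $\mathcal{C}$ contains $\Rep\hat\pi^M$.
Conversely, each $V_{j+1}/V_j$ is a representation of $K/J$,
which acts faithfully on $M_x$.
It thus lies in the Tannakian subcategory generated by $M_x$,
and $V\in\Rep\hat\pi^M$ follows.
In particular, $\hat\pi^M$ is a quotient of $K$.

\emph{Step 2: every $V\in\mathcal{C}$ embeds into a representation $W$ of $G$ with $W|_K\in\mathcal{C}$.}
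By Proposition~\ref{prop:criterion}(a), we can embed $V$ into $N_x$ for some $N\in\MLS(X)$.
This embedding is $\pi$-equivariant, hence $K$-equivariant.
Define subspaces $W_j\subseteq N_x$ by $W_0:=0$ and $W_{j+1}/W_j:=(N_x/W_j)^J$.
They are $G$-stable, because $J$ is normal in $G$.
Induction on $j$ gives $V_j\subseteq W_j$, so we can take $W:=W_n$.

\emph{Step 3.}
The representations $W$ of $G$ with $W|_K\in\mathcal{C}$ form a Tannakian subcategory,
corresponding to a quotient $G'$ of $G$.
By Step~1, the homomorphism $K\to G'$ factors through the quotient $\hat\pi^M$ of $K$.
By Step~2, $\hat\pi^M\to G'$ is a closed immersion.
So $\hat\pi^M$ is the image of the normal subgroup $K$, and is therefore normal in $G'$.
We let $\Gmot$ act on it by conjugation, through the section $\Gmot\to G\to G'$ given by $x$.
This action is canonical:
it is the only one for which the surjection $K\to\hat\pi^M$ is equivariant.
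\end{proof}

\end{document}
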